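\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nm}{\mathbb{N}}

\numberwithin{equation}{section}

\begin{document}

\title[Rational Ergodicity from a Single Column]{Rational Ergodicity of Rank-One Transformations from an Estimate on a Single Column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A40; Secondary 37A05}
\keywords{Infinite invariant measure, rank-one, bounded rational ergodicity, weak rational ergodicity}

\begin{abstract}
Bozgan, Sanchez, Silva, Stevens and Wang proved that rank one implies subsequence bounded rational ergodicity but does not imply weak rational ergodicity. We deduce both statements from one application of the Cauchy--Schwarz inequality. The proof uses neither refining columns nor Baire category, and the counterexample is explicit.
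\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $T$ is an invertible measure-preserving transformation of a standard, nonatomic, $\sigma$-finite measure space $(X,\mathcal B,\mu)$. All sets are measurable, and null sets are ignored. We call $T$ \textbf{ergodic} when each invariant set is null or conull, and \textbf{conservative} when no set of positive measure has pairwise disjoint iterates. A set $F$ \textbf{sweeps out} when $\bigcup_{i\ge0}T^iF=X$. For conservative ergodic $T$, all sets of positive measure do so.

The rational ergodicity properties of Aaronson \cite{Aa77,Aa79,Aa13} serve as substitutes for the ergodic theorem when $\mu$ is infinite. Extending work of Dai, Garcia, P\u{a}durariu and Silva \cite{DGPS}, Bozgan, Sanchez, Silva, Stevens and Wang \cite{BSSSW} proved that \emph{every rank-one transformation is subsequence boundedly rationally ergodic, while some rank-one transformation fails to be weakly rationally ergodic}. We reprove the first statement as Theorem~\ref{thm:sbre} and the second as Corollary~\ref{cor:example}.

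The proof of the first statement in \cite{BSSSW} has two stages. The columns in the definition of rank one are replaced by refining columns, through a limiting construction of Baxter \cite{B71} that is adapted to infinite measure in the appendix of \cite{BSSSW}. The descendants of a level are then counted. Short forms of the count are due to Aaronson, Kosloff and Weiss \cite[Theorem 3]{AKW}, who treat bounded cuts, and to Danilenko \cite[Lemma 2.3]{Da16}, who uses it for a short proof of subsequence weak rational ergodicity. These are the arguments closest to ours, and both start from refining columns. We do not shorten the count itself. Our observation (Lemma~\ref{lem:column}) is that, by the Cauchy--Schwarz inequality, its conclusion holds for an \emph{arbitrary} subset of a column. This removes the first stage altogether.

The second statement is obtained in \cite{BSSSW} by showing that rank one is generic and quoting from \cite[\S10]{Aa13} that weak rational ergodicity is meager. The authors note that they know no explicit example. A direct construction has to rule out every candidate set $F$, however irregular, and Lemma~\ref{lem:column} is again what is needed. In Section~\ref{sec:not} it gives a one-page proof that an explicit family of transformations is not weakly rationally ergodic. The device of stacking a small part of a column tightly and spreading out the rest comes from Adams and Silva \cite{AS16}, who used it to violate Renyi's inequality while retaining weak rational ergodicity.

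We also recover the companion results of \cite{BSSSW} on bounded cuts (Corollary~\ref{cor:cuts}) and on weak rational ergodicity along a subsequence (Section~\ref{sec:wre}). Neither is used in proving the two main statements.

\subsection{Notions of Rational Ergodicity}

Put $S_t(f)=\sum_{k=0}^{t-1}f\circ T^k$ and, for $0<\mu(F)<\infty$,
\[
a_t(F)=\frac1{\mu(F)^2}\sum_{k=0}^{t-1}\mu(F\cap T^kF)=\frac1{\mu(F)^2}\int_FS_t(1_F)\,d\mu .
\]
Suppose also that $F$ sweeps out, and let $\kappa\subset\Nm$ be infinite. We call $T$ \textbf{boundedly rationally ergodic} on $F$ along $\kappa$ when
\begin{equation}\label{eqn:bre}
\sup_{t\in\kappa}\frac{\|S_t(1_F)\|_\infty}{a_t(F)}<\infty,
\end{equation}
and \textbf{weakly rationally ergodic} on $F$ along $\kappa$ when
\begin{equation}\label{eqn:wre}
\lim_{t\in\kappa}\frac1{a_t(F)}\sum_{k=0}^{t-1}\mu(A\cap T^kB)=\mu(A)\mu(B)
\quad\text{for all }A,B\subset F .
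\end{equation}
If $F$ is not named, we mean that some $F$ works. If $\kappa$ is not named, we mean $\kappa=\Nm$, unless the prefix \textbf{subsequence} is used, in which case we mean that some $\kappa$ works.

\subsection{Rank-One Transformations}\label{sub:rankone}

A \textbf{column} of \textbf{height} $h$ and \textbf{width} $w$ consists of disjoint sets $B,TB,\dots,T^{h-1}B$, its \textbf{levels}, where the \textbf{base} $B$ has measure $w\in(0,\infty)$. As in \cite{BSSSW}, $T$ is \textbf{rank-one} when it has columns $C_n$ such that, for each $A$ of finite measure,
\[
\min\{\mu(A\triangle U): U\text{ is a union of levels of }C_n\}\longrightarrow0 .
\]
No relation between different columns is assumed. We write $h_n$ and $w_n$ for the height and width of $C_n$.

It is standard that such a $T$ is conservative ergodic and that $h_n\to\infty$; we recall why. Let $0<\mu(A)<\infty$. For all large $n$ some level of $C_n$ is more than half full of $A$, since otherwise $\mu(A\triangle U)\ge\mu(A)$ for every union $U$ of levels. Disjoint sets require different levels, so $h_n\to\infty$. An invariant set fills all levels of $C_n$ equally, so it and its complement cannot both have positive measure. Finally, if a set of positive measure had disjoint iterates, splitting it in two would contradict ergodicity.

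\subsection{Cutting and Stacking}

This notation is needed only for the statements about cuts and for the examples. Start from a column $C_0$ with one level $I$, and scale $\mu$ so that $\mu(I)=1$. To pass from $C_n$ to $C_{n+1}$, \textbf{cut} $C_n$ into $r_n\ge2$ subcolumns $C_n[0],\dots,C_n[r_n-1]$ of equal width, put $s_{n,k}\ge0$ new levels, the \textbf{spacers}, over $C_n[k]$, and stack the results in order, with $C_n[0]$ lowest. Carried out with intervals and translations, any choice of the parameters defines a rank-one transformation on the union of the columns. We have $w_{n+1}=w_n/r_n$, and $I$ is a union of $1/w_n$ levels of $C_n$. For $0\le k\le r_n$, the first $k$ subcolumns and their spacers occupy the lowest
\[
p_{n,k}=\sum_{0\le i<k}(h_n+s_{n,i})
\]
levels of $C_{n+1}$.

\section{Bounded Rational Ergodicity}

Both main statements rest on the following lemma.

\begin{lemma}\label{lem:column}
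Let $U$ be a union of levels of a column of height $h$ and width $w$, and let $F\subset U$ have positive measure. Then
\[
S_h(1_F)\le\frac{\mu(U)}{w}
\qquad\text{and}\qquad
a_h(F)\ge\frac1{2w}.
\]
\end{lemma}

\begin{proof}
An orbit meets a given level at most once in $h$ consecutive steps, and $U$ has $\mu(U)/w$ levels. This is the first inequality.

For the second, let $B$ be the base, so that $\int_BS_h(1_F)\,d\mu=\mu(F)$. Counting only the returns to $F$ that occur before the orbit passes the top of the column, and then applying Cauchy--Schwarz on $B$, we get
\begin{align*}
\int_FS_h(1_F)\,d\mu
&\ge\int_B\sum_{0\le i\le j<h}1_F(T^ix)\,1_F(T^jx)\,d\mu(x)\\
&\ge\frac12\int_BS_h(1_F)^2\,d\mu
\ \ge\ \frac{\mu(F)^2}{2w}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:sbre}
If $T$ is rank-one, then it is subsequence boundedly rationally ergodic.
\end{theorem}

\begin{proof}
Fix $A$ with $0<\mu(A)<\infty$. Choose $n_1<n_2<\cdots$ and unions $U_j$ of levels of $C_{n_j}$ such that $\sum_j\mu(A\triangle U_j)<\mu(A)$. Then $F=A\cap\bigcap_jU_j$ has positive measure, so it sweeps out. Lemma~\ref{lem:column}, applied to $F\subset U_j$, gives
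\[
\frac{\|S_{h_{n_j}}(1_F)\|_\infty}{a_{h_{n_j}}(F)}\le2\mu(U_j)\le4\mu(A)
\]
for every $j$. As $h_{n_j}\to\infty$, this is \eqref{eqn:bre}.
\end{proof}

When $T$ is presented by cutting and stacking we may take $F=I$, and we can interpolate between consecutive heights as in \cite{AKW,BSSSW,DGPS}.

\begin{corollary}\label{cor:cuts}
A cutting and stacking transformation is boundedly rationally ergodic on $I$ along $\{h_n\}$. If $\sup_nr_n<\infty$, it is boundedly rationally ergodic on $I$ along $\Nm$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:column} with $F=U=I$ gives $S_{h_n}(1_I)\le1/w_n\le2a_{h_n}(I)$. Hence, for $h_n\le t<h_{n+1}$,
\[
S_t(1_I)\le S_{h_{n+1}}(1_I)\le r_n/w_n\le2r_n\,a_t(I).\qedhere
\]
\end{proof}

\begin{remark}
The subsequence used in \cite{BSSSW} is $\{M_n+1\}$, where $M_n$ is the position, counted from $0$, of the highest level of $C_n$ contained in $I$. To obtain it, apply the lemma to the lowest $M_n+1$ levels of $C_n$.
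\end{remark}

\section{Weak Rational Ergodicity}\label{sec:wre}

The next implication, and the idea of proving it by weak compactness, are Aaronson's \cite{Aa77}, \cite[\S1]{Aa13}. We include a proof to keep the paper self-contained.

\begin{proposition}\label{prop:wre}
For conservative ergodic $T$, \eqref{eqn:bre} implies \eqref{eqn:wre} with the same $F$ and $\kappa$.
\end{proposition}

\begin{proof}
All limits are along $\kappa$. For $A\subset F$ the functions $g_t^A=S_t(1_A)/a_t(F)$ are bounded in $L^\infty(X)$. Conservativity gives $a_t(F)\to\infty$, so $\|g_t^A\circ T-g_t^A\|_\infty\le1/a_t(F)\to0$. Every weak-$*$ limit point of $g_t^A$ is therefore invariant, and hence constant.

Since $\int_Fg_t^F\,d\mu=\mu(F)^2$, it follows that $g_t^F\to\mu(F)$ weak-$*$. Integrating over $A$ yields
\[
\frac1{a_t(F)}\sum_{k=0}^{t-1}\mu(A\cap T^{-k}F)\to\mu(A)\mu(F).
\]
Replacing $T$ by $T^{-1}$ changes neither $a_t(F)$ nor $\|S_t(1_F)\|_\infty$, so the same limit holds with $T^k$ in place of $T^{-k}$. That is, $\int_Fg_t^A\,d\mu\to\mu(A)\mu(F)$. Hence $g_t^A\to\mu(A)$ weak-$*$, and integrating over $B\subset F$ gives \eqref{eqn:wre}.
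\end{proof}

Together with Theorem~\ref{thm:sbre} and Corollary~\ref{cor:cuts}, this gives the following.

\begin{corollary}\label{cor:wre}
Rank one implies subsequence weak rational ergodicity, and bounded cuts imply weak rational ergodicity.
\end{corollary}

\section{Explicit Rank-Ones that are not Weakly Rationally Ergodic}\label{sec:not}

We now put over each subcolumn at least as many spacers as there are levels beneath it. At time $p_{n,k}$ the first $k$ subcolumns then lie in a single column of that height, while each later subcolumn is still isolated. Since $k$ is at our disposal, it can be fitted to any given set $F$.

\begin{theorem}\label{thm:not}
Let $T$ be a cutting and stacking transformation with
\begin{equation}\label{eqn:spacers}
s_{n,k}\ge p_{n,k}\qquad\text{for all $n\ge0$ and $0\le k<r_n$.}
\end{equation}
If $\sup_nr_n=\infty$, then $T$ is not weakly rationally ergodic.
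\end{theorem}

\begin{proof}
Suppose that $T$ is weakly rationally ergodic on $F$. Taking $B=A$ in \eqref{eqn:wre} gives
\begin{equation}\label{eqn:ratio}
\lim_{t\to\infty}\frac{a_t(F)}{a_t(A)}=1\qquad\text{for every $A\subset F$ with $\mu(A)>0$.}
\end{equation}
In particular \eqref{eqn:wre} passes from $F$ to its subsets of positive measure. It also passes to the sets $T^iF$, one of which meets $I$, so we may assume that $F\subset I$.

Put $\varepsilon_n=r_n^{-1/3}$, and choose an infinite set $N\subset\Nm$ with $\sum_{n\in N}2\varepsilon_n<\mu(F)$. For $n\in N$, let $k_n$ be the least $k$ such that the part of $F$ lying in the first $k$ subcolumns of $C_n$ has measure at least $\varepsilon_n$. Call this part $F_n$, and put $t_n=p_{n,k_n}\ge h_n$. Each subcolumn meets $I$ in measure $1/r_n\le\varepsilon_n$, so
\[
\varepsilon_n\le\mu(F_n)\le2\varepsilon_n .
\]
Thus $A=F\setminus\bigcup_{n\in N}F_n$ has positive measure. We compare $F$ and $A$ at the times $t_n$.

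The set $F_n$ lies in the lowest $t_n$ levels of $C_{n+1}$, which form a column of width $w_n/r_n$. Since $F_n\subset F$ and $\mu(F)\le1$, Lemma~\ref{lem:column} gives
\begin{equation}\label{eqn:lower}
a_{t_n}(F)\ge\mu(F_n)^2\,a_{t_n}(F_n)\ge\frac{\varepsilon_n^2r_n}{2w_n}=\frac{1}{2\varepsilon_nw_n}.
\end{equation}

A point $x\in A$ lies in a subcolumn $C_n[k]$ with $k\ge k_n$, and by \eqref{eqn:spacers} there are at least $t_n$ spacers over this subcolumn. So $x,Tx,\dots,T^{t_n-1}x$ lie in distinct levels of $C_n[k]$ and its spacers. Only $1/w_n$ of these levels meet $I$. Hence $S_{t_n}(1_A)\le1/w_n$ on $A$, and
\begin{equation}\label{eqn:upper}
a_{t_n}(A)\le\frac1{\mu(A)\,w_n}.
\end{equation}

By \eqref{eqn:lower} and \eqref{eqn:upper}, $a_{t_n}(F)/a_{t_n}(A)\ge\mu(A)/(2\varepsilon_n)$, which tends to infinity along $N$. This contradicts \eqref{eqn:ratio}.
\end{proof}

\begin{corollary}\label{cor:example}
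The rank-one transformation with
\[
r_n=n+2,\qquad s_{n,k}=(2^k-1)h_n\quad(0\le k<r_n)
\]
preserves an infinite measure and is not weakly rationally ergodic.
\end{corollary}

\begin{proof}
Here $p_{n,k}=\sum_{i<k}2^ih_n=s_{n,k}$, so Theorem~\ref{thm:not} applies. The measure of $C_{n+1}$ is $(2^{r_n}-1)/r_n\ge3/2$ times that of $C_n$, so $\mu(X)=\infty$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:cuts}, Proposition~\ref{prop:wre} and Theorem~\ref{thm:not}, three properties are equivalent under \eqref{eqn:spacers}: bounded cuts, bounded rational ergodicity, and weak rational ergodicity.
\end{remark}

\begin{remark}
The transformation built in \cite[\S6.2]{BSSSW} to separate zero type from multiple recurrence is another example. It has $r_n=n+2$ and $p_{n,k}=5^{k-1}h_n$ for $1\le k\le r_n$. Thus $s_{n,0}=p_{n,0}=0$ and $s_{n,k}=4p_{n,k}-h_n\ge p_{n,k}$ for $1\le k<r_n$, so Theorem~\ref{thm:not} shows that it is not weakly rationally ergodic.
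\end{remark}

\end{document}
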